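# The Kazhdan–Lusztig order on Young tableaux is NP-hard, and is not the geometric order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Through RSK, standard tableaux inherit three partial orders: the weak order, the Kazhdan–Lusztig order (inclusion of primitive ideals of $U(\mathfrak{sl}_N)$), and the geometric order (inclusion of orbital variety closures). We prove that all three are NP-hard to decide, and that the weak order is NP-complete. We also disprove Melnikov's conjecture that the last two coincide.

## 1. Introduction

Let $P(w)$ be the RSK insertion tableau of $w\in S_N$. Three classical preorders on $S_N$ have the fibres of $P$ as their equivalence classes, and so define partial orders on tableaux. We orient them so that the identity is smallest.

* The **weak order** $\le_{\rm wk}$ is generated by the right weak order and Knuth equivalence.
* The **Kazhdan–Lusztig order** $\le_{\rm KL}$ is the right preorder of [KL1]. By [Vo] and the proved Kazhdan–Lusztig conjecture, $u\le_{\rm KL}w$ if and only if $I_{u^{-1}}\subseteq I_{w^{-1}}$, where $I_w=\operatorname{Ann}L(-w\rho-\rho)\subset U(\mathfrak{sl}_N)$.
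* The **geometric order** has $u\le_{\rm geo}w$ when $\mathcal V_u\supseteq\mathcal V_w$. Here $\mathcal V_w=\overline{\mathbf B\cdot(\mathfrak n\cap w\mathfrak nw^{-1})}$, where $\mathbf B$ is the upper triangular group and $\mathfrak n$ consists of the strictly upper triangular matrices.

The basic problem is to find a rule for comparing two given tableaux.

**Previous results.** The weak order implies the other two. Each of them implies the *chain order*, which compares in dominance the shapes of all restrictions to intervals of letters [Ta]. For fully commutative permutations, Gunawan, Pan, Russell and Tenner [GPRT] show that the second row of $P(w)$ grows along the weak order. On tableaux with two rows or two columns, all four orders agree [M2], so comparison there takes polynomial time.

For general tableaux, Melnikov described the steps of the weak order recursively [M1]. On the basis of computations for $N\le10$, she conjectured that $\le_{\rm KL}$ and $\le_{\rm geo}$ coincide, and equal a combinatorial "Vogan-chain order" [M3, §1.11]. Her argument that $\le_{\rm KL}$ implies $\le_{\rm geo}$ used an irreducibility statement later disproved by Williamson [Wi], so we do not use that implication. As far as I know, the conjecture remained open, and no hardness result was known for any of these orders.

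**Theorem A.** *There is a polynomial-time algorithm that turns a 3-CNF formula into two permutations $u,w$, in one-line notation, such that:*

* *if the formula is satisfiable, then $u\le_{\rm wk}w$;*
* *if it is not, then $u\not\le_{\rm KL}w$ and $u\not\le_{\rm geo}w$.*

*Hence the Kazhdan–Lusztig order, inclusion of primitive ideals of $U(\mathfrak{sl}_N)$, and inclusion of orbital variety closures are NP-hard. The weak order on tableaux is NP-complete.*

So none of these orders has a polynomial-time rule unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, none has a complete system of obstructions checkable in polynomial time.

To *standardize* a word is to renumber its letters by $1,\dots,N$, numbering equal letters from left to right.

**Theorem B.** *In the alphabet $\mathsf a<\mathsf b<\mathsf c<1<\dots<8<\mathsf A<\mathsf B<\mathsf C$, let $u,w\in S_{35}$ be the standardizations of*
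$$6\,\mathsf C^4\,2\,\mathsf B^3\,8\,\mathsf A^2\,4\,5\,\mathsf c^5\,1\,\mathsf b^6\,7\,\mathsf a^7\,3
\quad\text{and}\quad
2\,\mathsf C^4\,1\,\mathsf B^3\,6\,\mathsf A^2\,5\,4\,\mathsf c^5\,3\,\mathsf b^6\,8\,\mathsf a^7\,7 .$$
*Then $u\le_{\rm geo}w$ but $u\not\le_{\rm KL}w$.*

The geometric order implies the Vogan-chain order [M3], so $\le_{\rm KL}$ is not the Vogan-chain order either.

Saturation also fails. Let $w^{(2)}$ be obtained from $w$ by replacing each entry $i$ with $2i-1,2i$.

**Corollary C.** *There are $u,w$ with $u\not\le_{\rm KL}w$ and $u\not\le_{\rm geo}w$, but $u^{(2)}\le_{\rm wk}w^{(2)}$.*

**Method and credit.** Sections 2–4 translate $\le_{\rm KL}$ and $\le_{\rm geo}$ into the action of lowering operators on two bases of a polynomial ring. Section 5 proves Theorem B. Sections 6–9 construct tableaux on which all three orders become membership in the semigroup generated by the rhombus inequalities of Knutson–Tao hives [KT]. We show that this membership problem is NP-hard.

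In the Kazhdan–Lusztig case our polynomial basis is the dual canonical basis (see [Sk]), and Lemma 7.1 follows from [LNT]. The rhombus monomials of Section 7 appear in [GS]. The two positivity devices in Proposition 3.1 are also used by Pylyavskyy [Py], who characterizes the Kazhdan–Lusztig basis by the parity property used in Section 5. That section starts from the Kashiwara–Saito singularity [KS, Wi], at which Braden [Br] showed that two conormal varieties meet in codimension one.

## 2. Two positive bases of the group algebra

Given a basis, call a subspace *based* if it is spanned by basis vectors. A basis vector *occurs* in a vector if it has a nonzero coefficient there. It occurs in a subspace if it occurs in some element of it.

Let $W=S_N$, with Bruhat order $\le$ and Schubert varieties $X_w$. The letter $s$ denotes a simple reflection. We treat two cases at once.

* In the *KL case*, $\preceq$ is $\le_{\rm KL}$ and $p_{v,w}=P_{v,w}(1)$.
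* In the *geometric case*, $\preceq$ is $\le_{\rm geo}$ and $p_{v,w}$ is the local Euler obstruction of $X_w$ along the cell of $v$.

Define a basis of $\mathbb CW$ by
$$d_w=\sum_{v\le w}(-1)^{\ell(w)-\ell(v)}p_{v,w}\,v .$$
In both cases $p_{v,w}$ is a local invariant of the singularity and is preserved by smooth pullback. This gives two properties.

**(D1)** If $ws<w$ then $d_ws=-d_w$. If $sw<w$ then $sd_w=-d_w$.

**(D2)** If $v,w$ lie in a standard parabolic subgroup $W_J$ and $\tau$ is shortest in $W_J\tau$, then $p_{v\tau,w\tau}=p_{v,w}$. Indeed, the parabolic orbit through $\tau$ maps smoothly onto the flag variety of the Levi subgroup, and the preimage of $X_w$ is open in $X_{w\tau}$.

If $ws>w$, then
$$d_ws=d_w+\sum_{v:\ vs<v}m^s_{v,w}\,d_v,\qquad m^s_{v,w}\ge0. \tag{1}$$
In the KL case this is [KL1, KL2], and $m^s_{v,w}=0$ unless $\ell(w)-\ell(v)$ is odd.

In the geometric case (1) is the standard formula for the Springer action, which we recall. Write $T^*\mathrm{Fl}=\{(\xi,F):\xi F_i\subseteq F_{i-1}\}$. The conormal varieties $Z_w$ of the $X_w$ are the irreducible components of $\{\xi\in\mathfrak n\}$, and $Z_w$ projects onto $\mathcal V_w$.

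Let $\pi:\mathrm{Fl}\to\mathrm{Fl}_s$ be the $\mathbb P^1$-bundle attached to $s$. Covectors pulled back from $\mathrm{Fl}_s$ form a divisor $H$, which carries a $\mathbb P^1$-bundle $\varpi:H\to T^*\mathrm{Fl}_s$. Call its fibres *$s$-lines*. If $ws<w$, then $Z_w$ is a union of $s$-lines. Otherwise $Z_w\not\subseteq H$.

Identify $\mathbb CW$ with the functions constant on Schubert cells. Right multiplication by $1+s$ is then $\pi^*\pi_*$. The characteristic cycle of $(-1)^{\ell(w)}\sum_v p_{v,w}v$ is $[Z_w]$. Characteristic cycles commute with proper pushforward, and with smooth pullback up to the sign $(-1)^{\text{relative dimension}}$ [KSc, Ch. IX]. Twisting by the sign character gives (1), with
$$\sum_v m^s_{v,w}[Z_v]=\varpi^*\varpi_*(H\cdot Z_w). \tag{2}$$
Thus $m^s_{v,w}>0$ exactly when $Z_v$ is the union of the $s$-lines meeting some component of $Z_w\cap H$.

Draw an arrow $w\to v$, labelled $s$, when $m^s_{v,w}>0$. By (D1) and (1), right multiplication by $1+s$ has a nonnegative matrix. So a path from $u$ to $v$ with labels $s_1,\dots,s_t$ forces $d_v$ to occur in $d_u(1+s_1)\cdots(1+s_t)$.

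**Lemma 2.1.** *We have $u\preceq w$ if and only if there is a path from $u$ to $w$.*

*Proof.* In the KL case this is the definition. The geometric case is due to Hinich and Joseph [HJ]; we include a proof. By (2), an arrow $u\to v$ gives $\mathcal V_v\subseteq\mathcal V_u$.

Conversely, let $\mathcal Z$ be the union of the $Z_v$ with $v$ reachable from $u$. By (2), $\mathcal Z$ contains every $s$-line that it meets. Any two flags stable under a nilpotent $\xi$ are joined by a chain of such lines: a minimal gallery between them consists of $\xi$-stable flags, because its subspaces are sums of intersections of theirs. Hence $\mathcal Z$ contains every $(\xi,F)$ with $\xi\in\mathcal V_u$. If $\mathcal V_w\subseteq\mathcal V_u$, it follows that $Z_w$ is a component of $\mathcal Z$. ∎

A *lower set* is a set of partitions closed downward in dominance order.

**Lemma 2.2.** *Let $S_J\subseteq W$ permute an interval of positions, and let it act on $\mathbb CW$ on the right. The sum of the isotypic components indexed by a lower set is based.*

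*Proof.* Let $S_\kappa\subseteq S_J$ be a Young subgroup. By (D1) and a dimension count, its anti-invariant vectors are spanned by the $d_w$ with $w$ longest in $wS_\kappa$. Dually, its invariant functionals are spanned by the $d_w^*$ with $w$ shortest.

Use only arrows labelled in $S_J$. Each strongly connected component spans a subquotient module. Suppose that a component $C'$ is reachable from $C$, possibly with $C'=C$. Suppose that the Specht modules $S^\lambda$ and $S^\nu$ appear in $C$ and $C'$ respectively.

By the first paragraph, there is $u\in C$ with $d_u$ anti-invariant under $S_{\lambda^t}$, and $v\in C'$ with $d_v^*$ invariant under $S_\nu$. By positivity, $d_v^*(d_u\,\mathbb CS_J)\ne0$. So $\operatorname{Ind}_{S_{\lambda^t}}\mathrm{sgn}$ and $\operatorname{Ind}_{S_\nu}1$ share a constituent, which gives $\nu\trianglelefteq\lambda$.

Thus each component is isotypic, and types weakly decrease along arrows. The components with type in a lower set therefore span a submodule whose quotient has no constituent in that set. ∎

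## 3. Bases of a polynomial ring

Let $R=\mathbb C[x_{ij}]$, where $i$ runs over a finite ordered alphabet of *letters* and $j\in[1,n]$ runs over *columns*. The Lie algebra $\mathfrak{gl}_n$ acts by derivations, with $f_j:x_{ij}\mapsto x_{i,j+1}$ and $e_j:x_{i,j+1}\mapsto x_{ij}$.

Let $M$ be a matrix of nonnegative integers with sum $N$. Let $u_j$ be the weakly increasing word with $M_{ij}$ copies of each letter $i$. The *word of $M$* is $u_n\cdots u_1$, and $w_M\in S_N$ is its standardization. The row sums of $M$ are its *content*, and the column sums are its *weight*.

Fix a content, and let $i_1\le\dots\le i_N$ be the corresponding letters. Define the $\mathfrak{gl}_n$-equivariant map
$$\Phi:\mathbb CW\otimes_W(\mathbb C^n)^{\otimes N}\to R,\qquad v\otimes\epsilon_{j_1}\otimes\dots\otimes\epsilon_{j_N}\mapsto\prod_t x_{i_{v(t)},j_t}.$$
Let $\epsilon_\lambda$ be the basis tensor of weight $\lambda$ with weakly decreasing indices, and put $\phi_\lambda(h)=\Phi(h\otimes\epsilon_\lambda)$.

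The fibres of $\phi_\lambda$ on $W$ are double cosets of Young subgroups. Their shortest elements are the $w_M$ with $M$ of weight $\lambda$, and $\phi_\lambda(w_M)=x^M$. By (D1), $\phi_\lambda$ kills every other $d_w$. Therefore the polynomials
$$G_M:=\phi_\lambda(d_{w_M})\in x^M+\operatorname{span}\{x^{M'}:w_{M'}<w_M\} \tag{3}$$
form a basis of $R$, and $\phi_\lambda$ takes based subspaces to based subspaces.

**Proposition 3.1.**

1. *Split the columns into consecutive blocks, with Levi subalgebra $\mathfrak l$. Let $M,M'$ have the same content and the same total in each block. Let $W_{\mathfrak l}$ be the corresponding Young subgroup of positions. Then $G_{M'}$ occurs in $U(\mathfrak l)G_M$ if and only if there is a path from $w_M$ to $w_{M'}$ labelled in $W_{\mathfrak l}$. In particular this relation is transitive, and for $\mathfrak l=\mathfrak{gl}_n$ it is $w_M\preceq w_{M'}$.*
2. *For an interval $K$ of columns, the sum of the $\mathfrak{gl}_K$-isotypic components indexed by a lower set is based.*
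3. *Each $\ker e_j^t$ is based. The operator $e_j^t$ sends the basis vectors in $\ker e_j^{t+1}\setminus\ker e_j^t$ to nonzero multiples of distinct basis vectors.*

*Proof.* Let $\varepsilon\in\mathbb CW$ be the average of the stabilizer of $\epsilon_\lambda$. It is the limit of the powers of the average of the projections $(1+s)/2$, over simple reflections $s$ in that stabilizer. So right multiplication by $\varepsilon$ has a nonnegative matrix. Applying $\phi_\lambda$ shows that $d_{w_M}$ has coefficient $1$ in $d_{w_M}\varepsilon$.

(1) Let $\lambda'$ be the weight of $M'$. By Schur–Weyl duality, the weight $\lambda'$ part of $U(\mathfrak l)G_M$ is $\phi_{\lambda'}(d_{w_M}\varepsilon\,\mathbb CW_{\mathfrak l})$. Only basis elements reachable from $w_M$ occur in $d_{w_M}\varepsilon\,\mathbb CW_{\mathfrak l}$. By positivity, all of them do.

(2) This is Lemma 2.2 and Schur–Weyl duality.

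(3) The first claim is (2) for $K=\{j,j+1\}$, applied in each weight. The vectors $e_j\epsilon_\lambda$ and $f_j\epsilon_\lambda$ are nonnegative multiples of vectors $\varepsilon\epsilon_{\lambda'}$, so $e_j$ and $f_j$ have nonnegative matrices.

On each nonzero weight space of $\ker e_j^{t+1}/\ker e_j^t$, the map $e_j^t$ is an isomorphism onto a weight space of $\ker e_j$. Its inverse is a positive multiple of $f_j^t$. A nonnegative matrix with nonnegative inverse is monomial. ∎

## 4. Padding

Padding a word with new letters will leave only lowering operators available.

Split the columns into three consecutive blocks $K_1<K_2<K_3$. List the columns as $\pi_1,\dots,\pi_n$: first $K_1$ increasing, then $K_3$ decreasing, then $K_2$ increasing. Put $q=|K_1|+|K_3|$.

Given $M$, let $n_t$ be the sum of column $\pi_{t+1}$ for $1\le t<q$, and let $n_q$ be the total of $M$ in $K_2$. Choose integers $L_t\ge n_t$, and set $D_{\pi_t}=L_t+\dots+L_q$ for $t\le q$.

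Introduce a new letter $j^\circ$ for each $j\in K_1\cup K_3$, ordered as their indices. It lies below all old letters if $j\in K_1$, and above them if $j\in K_3$. For any matrix $M'$ in the old letters, let $\widehat{M'}$ be obtained by adding $D_j$ copies of $j^\circ$ to column $j$ for each such $j$.

Let $\mathfrak a$ be the Lie algebra generated by the $f_j$ inside $K_1$, the $f_j$ inside $K_2$, and the $e_j$ inside $K_3$.

**Proposition 4.1.** *Suppose that the $e_j$ inside $K_2$ kill $G_M$. Let $M'$ have the same content and block totals as $M$. Then $w_{\widehat M}\preceq w_{\widehat{M'}}$ if and only if $G_{M'}$ occurs in $U(\mathfrak a)G_M$.*

*Proof.* Let $\mathcal I$ be the ideal generated by the $x_{\pi_t^\circ,\pi_{t'}}$ with $t'>t$, and put $\delta=\prod_j x_{j^\circ j}^{D_j}$.

*Step 1: $\mathcal I$ is based.* We have $\phi_\lambda(v)\notin\mathcal I$ exactly when two conditions hold:

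* for $j\in K_1$, all letters $\le j^\circ$ lie in columns $\le j$, which form a final segment of positions;
* for $j\in K_3$, all letters $\ge j^\circ$ lie in columns $\ge j$, which form an initial segment of positions.

These conditions are closed upward in Bruhat order. So $\mathcal I$ is based, by (3).

*Step 2: for every $M''$ in the old letters,*
$$G_{\widehat{M''}}\equiv\delta\,G_{M''}\pmod{\mathcal I}. \tag{4}$$
Let $w=w_{\widehat{M''}}$, and let $v\le w$ satisfy $\phi_\lambda(v)\notin\mathcal I$. We claim that each value standardizing a new letter has the same position in $v$ and $w$.

Take the small values in increasing order. Suppose that $t$ standardizes a copy of $j^\circ$, and that the claim holds below $t$. Since $v\le w$, the value $t$ is no further right in $v$ than in $w$. It cannot be further left, because all earlier positions in columns $\le j$ hold smaller values. The large values are symmetric.

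So the terms of $d_w$ that survive modulo $\mathcal I$ are those that permute only the old values. Now (D2) gives (4).

*Step 3: $G_{\widehat M}$ is a highest weight vector for the column order $\pi$.* Let $\theta_t$ be the minor on the letters $\pi_1^\circ,\dots,\pi_t^\circ$ and the columns $\pi_1,\dots,\pi_t$. For an old letter $i$ and $j=\pi_{t+1}$, let $\tilde x_{ij}$ be the minor obtained by bordering $\theta_{\min(t,q)}$ with letter $i$ and column $j$. Modulo $\mathcal I$ all these matrices are triangular, so
$$\tilde G:=G_M(\tilde x)\prod_{t=1}^q\theta_t^{L_t-n_t}\equiv\delta\,G_M .$$
By (4), $G_{\widehat M}$ occurs in $\tilde G$.

The polynomial $\tilde G$ is unchanged when a multiple of a column is added to a $\pi$-later column. Inside $K_2$ this uses the hypothesis on $G_M$. So $\tilde G$ is a highest weight vector. The highest weight vectors of its weight form the dominance-least isotypic part of that weight space. This part is based by Proposition 3.1(2), so it contains $G_{\widehat M}$.

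*Step 4.* Lowering operators between different blocks move degree from $K_1$ to $K_3$, or from either of these to $K_2$. By Step 3, the part of $U(\mathfrak{gl}_n)G_{\widehat M}$ with unchanged block totals is therefore $U(\mathfrak a)G_{\widehat M}$.

The algebra $\mathfrak a$ preserves $\mathcal I$ and maps $\delta$ into $\mathcal I$. Hence $XG_{\widehat M}\equiv\delta\,XG_M$ for $X\in U(\mathfrak a)$. By (4), the coefficient of $G_{\widehat{M'}}$ in $XG_{\widehat M}$ equals that of $G_{M'}$ in $XG_M$. Apply Proposition 3.1(1). ∎

## 5. Proof of Theorem B

Let $x=62845173$ and $y=21654387$. They have lengths $16$ and $8$, so $m^{s_4}_{y,x}=0$ in the KL case.

**Lemma 5.1.** *In the geometric case, $m^{s_4}_{y,x}>0$.*

*Proof.* Write $\mathbb C^8=V_1\oplus V_2\oplus V_3\oplus V_4$ with $V_i=\mathbb C^2$, and put $E_{2i}=V_1\oplus\dots\oplus V_i$. Both $x$ and $y$ have left and right descents at $1,3,5,7$. So $Z_x$ and $Z_y$ are stable under the block upper triangular group $\mathbf P$, and are pulled back from the partial flags $(F_2,F_4,F_6)$.

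We have $X_y=\{F:F_2=E_2,\ F_6=E_6\}$ and $Z_y=\mathfrak m\times X_y$. Here $\mathfrak m$ consists of the strictly block upper triangular matrices with $\xi_{23}=0$.

For $t\ne0$ put
$$\nu=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}-1&1\\0&t\end{pmatrix},\qquad S=\begin{pmatrix}t&0\\0&-1\end{pmatrix}.$$
Then $\nu^2=0$, $Q\nu=\nu S=-\nu$ and $\nu Q=S\nu=t\nu$. Define
$$F_2=\{(v,\nu v,\nu v,0)\},\quad F_4=\{(v,\nu v,b,\nu b)\},\quad F_6=\{(v,a,b,\nu a+\nu b)\},$$
$$\xi(v_1,v_2,v_3,v_4)=\bigl(v_2+Qv_3,\ (t-1)\nu v_3+v_4,\ Sv_4,\ 0\bigr).$$
The identities above give $\xi F_{2i}\subseteq F_{2i-2}$ for $i=1,\dots,4$.

The subspaces $F_2,F_4,F_6$ meet $(E_2,E_4,E_6)$ in dimensions $(1,1,2)$, $(1,2,3)$, $(2,3,5)$, as they do for $x$. So $F$ lies in the open $\mathbf P$-orbit of $X_x$, and $\xi$ is conormal to that orbit. Hence $(\xi,F)\in Z_x$.

Apply the block matrix $\operatorname{diag}(z^{-1},1,1,z)$, multiply $\xi$ by $z$, and let $z\to0$. The limit lies in $Z_x\cap Z_y$. It has $F_4=V_1\oplus V_3$, and its nonzero blocks are $\xi_{12}=\xi_{24}=1$, $\xi_{13}=Q$ and $\xi_{34}=S$.

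Consider the points of $Z_y$ with this $F_4$ and with these four blocks invertible. The stabilizer of $F_4$ in $\mathbf P$ can clear $\xi_{14}$ and make three of the four blocks the identity. Its orbits on these matrices $\xi$ are therefore classified by the conjugacy class of
$$\kappa=\xi_{13}\xi_{34}(\xi_{12}\xi_{24})^{-1}.$$
Our limit has $\kappa=QS=-t-\nu$, a Jordan block with arbitrary nonzero eigenvalue. Jordan blocks have codimension one in $GL_2$. So the $\mathbf P$-orbits of these limits sweep out a dense subset of an irreducible divisor $\Theta\subset Z_y$. We have $\Theta\subset Z_x$, and on $\Theta$ the matrix $\kappa$ has a repeated eigenvalue wherever it is defined.

The divisor $\Theta$ is a union of $s_3$-lines and of $s_5$-lines. If it were also a union of $s_4$-lines, membership in it would be independent of $F\in X_y$. But replacing $V_3$ by the graph of $Y:V_3\to V_2$ changes $\kappa$ at our limit to
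$$(1+QS)(1-YS)^{-1}-1 .$$
For $t\ne1$ and generic $Y$, this has distinct eigenvalues.

So the $s_4$-lines through $\Theta$ fill $Z_y$. By dimension, $\Theta$ is a component of $Z_x\cap H$. Apply (2). ∎

Now let $M$ and $M'$ have
$$(u_8,\dots,u_1)=(6,2,8,\varnothing,45,1,7,3)\quad\text{and}\quad(2,1,6,5,4,3,8,7).$$
Take $K_2=\{4,5\}$ and $(L_1,\dots,L_6)=(1,1,1,1,1,2)$. The padded words are those of Theorem B, and $e_4G_M=0$.

In the weight $\lambda'$ of $M'$, the space $U(\mathfrak a)G_M$ is spanned by $f_4G_M=\phi_{\lambda'}(d_x(1+s_4))$. The coefficient of $G_{M'}$ in this vector is $m^{s_4}_{y,x}$. Proposition 4.1 completes the proof. ∎

## 6. The rhombus semigroup

Let $\mathsf T_k=\{(a,b,c)\in\mathbb N^3:a+b+c=k\}$. Identify $\mathbb Z^{\mathsf T_k}$ with the integer forms of degree $k$ in $X_1,X_2,X_3$, with indices modulo $3$. Put
$$\rho_i=(X_i-X_{i+1})(X_i-X_{i+2}).$$
A *rhombus of type $i$* is $\rho_i$ times a monomial of degree $k-2$. Let $\Gamma$ be the additive monoid generated by all rhombi.

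**Proposition 6.1.** *From a 3-CNF formula one can construct in polynomial time an integer $k$, in unary, and forms $c_1,c_2,c_3$ of degree $k-2$ with coefficients in $\{-1,0,1,4\}$, with the following property. The form $\gamma=\sum c_i\rho_i$ lies in $\Gamma$ if and only if the formula is satisfiable. Moreover, $2\gamma\in\Gamma$ always.*

*Proof.* *Step 1: inequalities along lines.* If $\sum(\varphi_i-c_i)\rho_i=0$, then $X_{i+1}-X_{i+2}$ divides $\varphi_i-c_i$. Also, $(X_{i+1}-X_{i+2})\rho_i$ is independent of $i$. So $\gamma\in\Gamma$ if and only if there are functions $g_1,g_2,g_3:\mathsf T_{k-3}\to\mathbb Z$ with
$$g_1+g_2+g_3=0,\qquad c_i+(X_{i+1}-X_{i+2})g_i\ge0\ \text{ coefficientwise}.$$

Call a line of $\mathsf T_{k-3}$ with constant $a$ an *$a$-line*, and similarly for $b$ and $c$. Read $g_1$ along $a$-lines with $b$ increasing. Read $g_2$ along $b$-lines with $a$ decreasing, and $g_3$ along $c$-lines with $a$ increasing. Extend each sequence by a zero at both ends.

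The inequalities say that each step increases the sequence by at most its *cost*, a coefficient of $c_i$. Distinct steps have distinct coefficients, so we may choose the costs freely. Coefficients not specified below are $4$.

*Step 2: gate systems.* A *gate system* has unknowns $\iota_t^0,\iota_t^1$ (inputs) and $o_t^0,o_t^1$ (outputs) for $t=1,\dots,r$. Its constraints are:

* (G) $\iota_t^0+\iota_t^1\le o_t^0+o_t^1+1$ for every $t$;
* (L) some links $o_s^\epsilon\le\iota_t^\epsilon$ with $s<t$;
* (U) some bounds $\iota_t^\epsilon\ge1$ and some bounds $o_t^\epsilon\le0$.

Call an unknown *flagged* if it is at least $1$. For each Boolean variable take a gate with both inputs forced to be flagged. Its outputs represent the two literals, with a flag meaning "false". In an integer solution at least one of them is flagged.

A gate with one output forced to be at most $0$ is an AND gate: two flagged inputs force a flag on its other output. If one input is also forced to be flagged, it is a copy gate, which can pass a flag from either superscript to either superscript. For each clause, use copy gates and two AND gates to form the conjunction of its three flags, and force the result to be at most $0$.

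An integer solution gives a satisfying assignment: make the unflagged literals true. A satisfying assignment gives a solution in $\{0,1\}$. There is always a solution in $\{0,\frac12,1\}$: give literals and their copies the value $\frac12$, and give the outputs of the two AND gates of each clause the value $0$.

*Step 3: layout.* Put $\kappa=2r+1$ and $k=\kappa^3+3$. Give gate $t$ the two points with $(a,b)$-coordinates
$$p_t^0=(\kappa t,\ \kappa^2t+t),\qquad p_t^1=(\kappa t+t,\ \kappa^2t).$$
Mark the $a$-lines and $b$-lines through these points. A *crossing* is a point on two marked lines.

At a crossing, $a+b=\kappa^2t+\kappa s+\epsilon s+\epsilon't$ for some gates $s,t$ and $\epsilon,\epsilon'\in\{0,1\}$. Reading this in base $\kappa$ shows that two crossings share a $c$-line only if they are $p_t^0$ and $p_t^1$ for some $t$.

Give cost $0$ to all steps of marked lines other than their two end steps. On these lines $-g_1$ is then nondecreasing in $b$, and $g_2$ is nondecreasing in $a$. Set
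$$\iota_t^0=g_2(p_t^0),\quad o_t^0=-g_1(p_t^0),\quad \iota_t^1=-g_1(p_t^1),\quad o_t^1=g_2(p_t^1).$$
Each unknown thus has its own marked line. Impose the constraints as follows.

* (G) On the $c$-line from $p_t^0$ to $p_t^1$, give the first step cost $1$ and the others cost $0$. This gives $g_3(p_t^1)\le g_3(p_t^0)+1$, which is (G).
* (L), $\epsilon=0$. Let $p$ be the crossing of the lines of $o_s^0$ and $\iota_t^0$. Give cost $0$ to all steps before $p$ on its $c$-line. Then $g_3(p)\le0$, so $o_s^0\le-g_1(p)\le g_2(p)\le\iota_t^0$.
* (L), $\epsilon=1$. At the corresponding crossing $p$, give cost $0$ to all steps after $p$ on its $c$-line. Then $g_3(p)\ge0$, so $o_s^1\le g_2(p)\le-g_1(p)\le\iota_t^1$.
* (U) For $\iota_t^1\ge1$ give the first step of its line cost $-1$, and for $\iota_t^0\ge1$ the last step. For $o_t^1\le0$ give the first step cost $0$, and for $o_t^0\le0$ the last step.

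So $\gamma\in\Gamma$ implies that the gate system has an integer solution.

Conversely, take a solution with values in $[0,1]$. Make $-g_1$ or $g_2$ constant on each marked line, equal to its unknown. This determines $g_3$ at the crossings. Put $g_3=g_3(p_t^1)$ strictly between $p_t^0$ and $p_t^1$, and $g_3=0$ at all remaining points.

Each point that is not a crossing lies on an unmarked $a$-line or $b$-line. Choose the corresponding value of $g_1$ or $g_2$ to make the sum zero, and set any remaining value to $0$. All values lie in $[-2,2]$, so the steps of cost $4$ are respected. The other steps are respected by construction.

An integer solution gives $\gamma\in\Gamma$, and a half-integer solution gives $2\gamma\in\Gamma$. ∎

## 7. Hive monomials

Take $k$ letters and $3k$ columns. Name the column vectors $A_1,\dots,A_k,B_1,\dots,B_k,C_1,\dots,C_k$, and let $\mathfrak l=\mathfrak{gl}_k^3$. For $m\in\mathbb Z^{\mathsf T_k}$ put
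$$\Delta_{abc}=\det(A_1,\dots,A_a,B_1,\dots,B_b,C_1,\dots,C_c),\qquad\Delta^m=\prod_p\Delta_p^{m_p}.$$
Let $\check\Delta^m$ be obtained from $\Delta^m$ by reversing the third block of columns.

**Lemma 7.1.** *For $m\ge0$, both $\Delta^m$ and $\check\Delta^m$ are scalar multiples of basis vectors.*

*Proof.* An *interval minor* is a maximal minor on an interval $K$ of columns. The multiples of its $t$-th power form the $\mathfrak{gl}_K$-isotypic components with $\nu_1+\dots+\nu_{k-1}\le|\nu|-t$, so they form a based subspace. Distinct minors are coprime. Hence $\Pi R$ is based for every product $\Pi$ of interval minors.

Let $\sigma_j$ swap columns $j$ and $j+1$. We claim:

(∗) *If $e_j\Pi=0$, and $\psi$ is a weight vector with $f_j\psi=0$, then equally many basis vectors occur in $\Pi\psi$ and in $\Pi\cdot\sigma_j\psi$.*

Let $\psi$ have $\mathfrak{sl}_2$-weight $-t$. Each basis vector occurring in $\Pi\psi$ is killed by $e_j^{t+1}$. It has the form $\Pi\psi'$ with $\psi'$ of weight $-t$, so it is not killed by $e_j^t$. Since $e_j^t\psi$ is proportional to $\sigma_j\psi$, Proposition 3.1(3) proves (∗).

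Inside one block, the column sets of the factors of $\Delta^m$ are nested, and this survives any permutation of the block. So for each adjacent pair in the block, $e_j$ or $f_j$ kills the product. By (∗) with $\Pi=1$, we may permute the columns of each block without changing the number of basis vectors.

Reverse the first block. The factor indexed by $(a,b,c)$ now has column set $I_0$, where
$$I_r=[k-a+1,\ k+b+\min(c,r)]\ \cup\ [2k+r+1,\ 2k+c].$$
To pass from $I_{r-1}$ to $I_r$, let $\Pi$ be the product of the factors with $c<r$. These are interval minors, killed by $e_j$ for $j\ge k+1$. Every other factor contains column $2k+r$. Apply (∗) successively for $j=2k+r-1,\dots,k+1$, which moves this common column to position $k+1$.

At $r=k$ we have a product $\Pi$ of interval minors. It spans the lowest degree part of the based space $\Pi R$, so only one basis vector occurs in it. ∎

Put $|m|=\sum_pm_p$ and $h(m)=\sum_pm_p\sum_{i=1}^3\binom{p_i+1}2$. Every rhombus has $h=1$.

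**Lemma 7.2.** *Let $m,m'\ge0$, and suppose that $m_p\ge h(m'-m)$ for all $p$. If $\Delta^{m'}$ occurs in $U(\mathfrak l)\Delta^m$, then $m'-m\in\Gamma$.*

*Proof.* For $i\le j$ define
$$\xi^A_{ij}=\frac{\det(A_1,\dots,A_{i-1},A_j,B_1,\dots,B_{k-i})}{\det(A_1,\dots,A_{i-1},A_i,B_1,\dots,B_{k-i})},$$
and define $\xi^B_{ij},\xi^C_{ij}$ by cycling $A,B,C$. Let $\mathcal A$ be the algebra generated by the $\xi_{ij}$ with $i<j$ and the Laurent monomials $\Delta^\rho$ with $\rho$ a rhombus.

*Step 1: the lowering operators of $\mathfrak l$ preserve $\Delta^m\mathcal A$.* By cyclic symmetry it suffices to make three computations.

First, let $f:A_a\mapsto A_{a+1}$. Then $f\Delta_p=0$ unless $p_1=a$. For $p=(a,k-a,0)$ we have $f\Delta_p/\Delta_p=\xi^A_{a,a+1}$. The three-term Plücker relation for $A_a,A_{a+1},B_b,C_{c+1}$ gives
$$\frac{f\Delta_{abc}}{\Delta_{abc}}-\frac{f\Delta_{a,b-1,c+1}}{\Delta_{a,b-1,c+1}}=\pm\frac{\Delta_{a+1,b-1,c}\,\Delta_{a-1,b,c+1}}{\Delta_{abc}\,\Delta_{a,b-1,c+1}}.$$
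The right side is $\pm\Delta^\rho$ for a rhombus of type 1. So $f\Delta_p/\Delta_p\in\mathcal A$ for every $p$.

Second, $(\xi^A_{ij})$ is the upper unitriangular factor in the Gauss decomposition of $(A_1,\dots,A_k)$, written in the basis $B_k,\dots,B_1$. So for $|S|=i$, the ratio $\det(A_S,B_1,\dots,B_{k-i})/\Delta_{i,k-i,0}$ is a minor of $(\xi^A_{ij})$. By the quotient rule, $f\xi^A_{ij}\in\mathcal A$.

Third, the only other simple lowering operator that does not kill $\xi^A_{ij}$ is $B_b\mapsto B_{b+1}$ with $b=k-i$. By the Plücker relation for $A_i,A_j,B_b,B_{b+1}$, it sends $\xi^A_{ij}$ to
$$\pm\,\xi^A_{i+1,j}\ \Delta_{i+1,b-1,0}\,\Delta_{i-1,b+1,0}\big/\Delta_{i,b,0}^2 .$$
This lies in $\mathcal A$, because $(X_1-X_2)^2=\rho_1+\rho_2$.

*Step 2: expansion.* Give the $i$-th column of each block degree $i$. The simple lowering operators have degree $1$, and the generators of $\mathcal A$ have positive degree. Put $h=h(m'-m)$.

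Since $\Delta^m$ is a highest weight vector for $\mathfrak l$, Step 1 shows that $\Delta^{m'}$ occurs in a linear combination of terms of the form $\Delta^m$ times at most $h$ generators. Each generator has squarefree denominator in the $\Delta_p$. Since $m_p\ge h$, each term is a product of $e=|m|$ maximal minors. Either it is $\Delta^{m+\gamma}$ with $\gamma\in\Gamma$, or it is divisible by the numerator of some $\xi_{ij}$ with $i<j$.

*Step 3: $\Delta^{m'}$ does not occur in terms of the second kind.* Let $\mathcal P$ be the span of the products of $e$ maximal minors. It is the $\mathfrak{gl}_{3k}$-isotypic component of type $(e^k)$. This type is dominance-least in its degree, so $\mathcal P$ is based.

For a set $K$ of columns, $\mathcal P=\bigoplus_{\nu\subseteq(e^k)}V_\nu\otimes V_{\bar\nu}$ under $\mathfrak{gl}_K\times\mathfrak{gl}_{K^c}$, where $\bar\nu_i=e-\nu_{k+1-i}$. Let $\mathcal J(K,r)\subseteq\mathcal P$ consist of the functions that vanish whenever the columns in $K$ have rank at most $r$.

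By the Cauchy decomposition, $\mathcal J(K,r)$ is the sum of the summands with $\nu_{r+1}>0$. Equivalently, $\bar\nu_1+\dots+\bar\nu_{k-r}<(k-r)e$. Both conditions define lower sets. So $\mathcal J(K,r)$ is based if $K$ or its complement is an interval.

Let $\mathcal J$ be the sum of the spaces $\mathcal J(\{A_{i+1},\dots,A_k,B_1,\dots,B_{k-i}\},\,k-i)$ for $1\le i<k$, together with their cyclic analogues. It is based, and it contains all terms of the second kind.

Choose generic flags $F^A,F^B,F^C$ in $\mathbb C^k$. Let $A_j$ span $F^A_j\cap F^B_{k+1-j}$, and choose $B_j,C_j$ cyclically. At this point all of $\mathcal J$ vanishes, but no $\Delta_p$ does. So $\Delta^{m'}\notin\mathcal J$, which proves the claim of Step 3.

By Lemma 7.1 and unique factorization, $m'=m+\gamma$ for some $\gamma\in\Gamma$. ∎

## 8. Rhombi are weak order relations

Write $\equiv$ for Knuth equivalence. Let $\Rightarrow$ be the preorder on words generated by $\equiv$ and by replacing adjacent letters $yz$ with $zy$ when $y<z$. It is compatible with concatenation, and it implies $\le_{\rm wk}$ for the standardizations.

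A *row* is a weakly increasing word. For a row $u$, let $u\pm y$ be the row with one copy of $y$ added or removed. Let $U_{>y}$ be the subword of letters above $y$, and let $\operatorname{lis}$ denote the length of a longest weakly increasing subsequence. Then $\operatorname{lis}(U_{>y})$ is a Knuth invariant.

We use reverse bumping: if $r'$ is the largest letter of a row $u$ that is smaller than $r$, then
$$r\,u\equiv(u+r-r')\,r'. \tag{5}$$

**Lemma 8.1.** *If $u,v$ are rows with $\operatorname{lis}((uv)_{>y})<|v_{\ge y}|$, then $uv\Rightarrow(u+y)(v-y)$.*

*Proof.* The hypothesis forces $v$ to contain $y$. Write $u=\sigma\eta$ with $\eta=u_{>y}$, and $v=\sigma'y\theta$ with $\sigma'=v_{<y}$. The hypothesis gives $\operatorname{lis}(\eta\theta)=|\theta|$, so $\eta\theta$ is the word of a tableau with first row $\theta$.

Column insertion then gives $\zeta\eta\theta\equiv\eta\zeta\theta$ for every row $\zeta$ with letters at most $y$. Hence
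$$\sigma\eta\sigma'y\theta\equiv\sigma\sigma'y\eta\theta\Rightarrow\sigma y\sigma'\eta\theta\equiv\sigma y\eta\sigma'\theta.\qquad∎$$

**Lemma 8.2.** *Let $u$ be a row with least letter $q$, and let $U$ be a word with all letters above $q$. Suppose that*
$$\operatorname{lis}((Uu)_{>q})<|u|\quad\text{and}\quad\operatorname{lis}((Uu)_{>y})<|u_{\ge y}|.$$
*Then there are a word $U^*$ and a row $u^*$, of the same length as $u$, with*
$$Uu\equiv u^*U^*,\qquad U(u+y)\equiv(u^*+y)U^*.$$
*Moreover, $u^*\ge u$ entrywise and $u^*$ contains $q$.*

*Proof.* Pass the letters of $U$ through the row by (5), from right to left. The entries of the row only increase. By the first inequality the row always contains $q$, so (5) always applies. By the second, it always contains $y$. So an extra copy of $y$ never changes the letter that is bumped. ∎

For $m\ge0$, let $M(m)$ be the exponent matrix of the product of the diagonal terms of the minors in $\check\Delta^m$, with columns in increasing order. The diagonal term of a minor maximizes every northwest partial sum of the exponent matrix. So $x^{M(m)}$ is the Bruhat-leading term of $\check\Delta^m$. By (3) and Lemma 7.1, $\check\Delta^m=\pm G_{M(m)}$.

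Pad as in Section 4, using the three blocks of $k$ columns and all $L_t$ equal to some $L>k|m|$. Let $\omega(m)=u_{3k}\cdots u_1$ be the padded word. For $1\le i\le k$:

* $u_i$ consists of $D_i$ copies of $i^\circ$ and $\alpha_i=\sum_{a\ge i}m_{abc}$ copies of $i$;
* $u_{k+i}$ has $m_{abc}$ copies of $a+i$ for each $(a,b,c)$ with $b\ge i$;
* $u_{2k+i}$ consists of $\sum_{c>k-i}m_{abc}$ copies of $i$ and $D_{2k+i}$ copies of $(2k+i)^\circ$.

The middle part $u_{2k}\cdots u_{k+1}$ has length $\beta=\sum b\,m_{abc}$. Adding a rhombus to $m$ preserves $|m|$ and the three block totals, and in particular $\beta$.

**Proposition 8.3.** *Let $\rho$ be a rhombus, with $m\ge0$ and $m+\rho\ge0$. If every $m_{a0c}\ge\beta+2$, then $\omega(m)\Rightarrow\omega(m+\rho)$.*

*Proof.* **Type 2.** The rhombus replaces $(a,b,c)$ and $(a-1,b,c+1)$ by $(a-1,b+1,c)$ and $(a,b-1,c+1)$. Its only effect is to move one letter $y=a+b$ from $v=u_{k+b}$ to $u=u_{k+b+1}$.

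Each letter $r$ of $u$ comes from a minor that contributes $r-1$ to $v$. Take a weakly increasing subsequence of $(uv)_{>y}$, and replace its letters from $u$ by these partners. This injects the subsequence into $v_{\ge y}$, and the image misses the copy of $y$ contributed by $(a,b,c)$. So Lemma 8.1 applies.

**Type 1.** Let $\langle i,j\rangle$ be the decreasing word $j\cdots i$, empty if $j<i$. The middle part is Knuth equivalent to the product of the words $\langle a+1,a+b\rangle$, with multiplicities $m_{abc}$, in order of increasing $a$. This follows directly by row insertion.

Decreasing words on nested sets commute up to $\equiv$. So we may use any order of the factors in which $\langle i,j\rangle$ precedes $\langle i',j'\rangle$ whenever $i<i'$ and $j<j'$.

The rhombus replaces $(a,b,c)$ and $(a,b-1,c+1)$ by $(a+1,b-1,c)$ and $(a-1,b,c+1)$. Put $y=a$, $z=a+1$ and $t=a+b$. The third block is unchanged. In the first block, $u_zu_y$ becomes $(u_z+z)(u_y-y)$. In the middle part,
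$$\langle z,t-1\rangle\langle z,t\rangle=\langle z,t-1\rangle\langle z+1,t\rangle\,z$$
is replaced by
$$\langle y,t-1\rangle\langle z+1,t\rangle\equiv\langle z,t-1\rangle\langle z+1,t\rangle\,y .$$

Place the other factors $\langle i,j\rangle$ with $i\ge z$ and $j\ge t$ to the right of these, and call their product $V$. Place the rest to the left. The word $U=Vu_k\cdots u_{z+1}$ contains no $y$, and it suffices to prove
$$\Omega:=z\,U\,u_zu_y\ \Rightarrow\ y\,U\,(u_z+z)(u_y-y).$$

We have $D_i-D_{i+1}>k|m|$ and $\alpha_i-\alpha_{i+1}\ge\beta+2$ for $i\le k$, where $D_{k+1}=\alpha_{k+1}=0$. In $u_k\cdots u_1$ the new letters appear in weakly decreasing order, and so do the old letters. Therefore
$$\operatorname{lis}((Uu_z)_{>z^\circ})<D_z,\qquad\operatorname{lis}((Uu_z)_{>z})\le\beta+\alpha_{z+1}<\alpha_z, \tag{6}$$
$$\operatorname{lis}(\Omega_{>y^\circ})<D_y,\qquad\operatorname{lis}(\Omega_{>y})\le\beta+\alpha_z<\alpha_y-1. \tag{7}$$

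By (6) and Lemma 8.2, $Uu_z\equiv u^*U^*$ and $U(u_z+z)\equiv(u^*+z)U^*$. The row $u^*$ contains $z^\circ$ and does not contain $y$. Let $r$ be its largest letter below $y$, and put $u'=u^*+z-r$. By (5),
$$z\,u^*\equiv u'r,\qquad y\,(u^*+z)\equiv(u'+y)\,r .$$

By (7), Lemma 8.2 applies to the word $rU^*$, the row $u_y-y$ and the letter $y$. It gives a row $v^*$ and a word $U^{**}$ with
$$\Omega\equiv u'(v^*+y)U^{**},\qquad yU(u_z+z)(u_y-y)\equiv(u'+y)v^*U^{**}.$$
The row $v^*+y$ has at least $\alpha_y$ letters that are $\ge y$. So (7) and Lemma 8.1 give $u'(v^*+y)\Rightarrow(u'+y)v^*$, as required.

**Type 3.** Reversing both the words and the alphabet preserves $\Rightarrow$. It sends $\langle a+1,a+b\rangle$ to $\langle c+1,c+b\rangle$ and preserves the admissible orders of these factors. It turns the third block into a first block with $a$ and $c$ exchanged, again with padding gaps at least $L$. So this case follows from type 1. ∎

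## 9. Proof of Theorem A and Corollary C

Take $\gamma$ from Proposition 6.1. We have $|\gamma_p|\le48$ and $h(\gamma)\le6k^2$. Put $h_0=6k^2+48$.

Set $m_{abc}=h_0$ for $b\ge1$, which determines $\beta$. Set $m_{a0c}=\beta+h_0+2$. Put $m'=m+\gamma\ge0$ and $L=k|m|+1$. Let $u,w$ be the standardizations of $\omega(m),\omega(m')$. They have size $O(k^9)$ and are computable in polynomial time.

Suppose that the formula is satisfiable. Then $\gamma$ is a sum of $h(\gamma)\le h_0$ rhombi, each of which lowers any coordinate by at most $1$. Proposition 8.3 applies at every step, so $u\le_{\rm wk}w$.

Conversely, suppose that $u\preceq w$, in either case. The matrices $M(m)$ and $M(m')$ have the same content and block totals, and the $e_j$ of the middle block kill $\check\Delta^m$. By Proposition 4.1, $\check\Delta^{m'}$ occurs in $U(\mathfrak l)\check\Delta^m$.

Reversing a block does not change the $\mathfrak l$-module that a polynomial generates. By Lemma 7.1 and the transitivity in Proposition 3.1(1), $\Delta^{m'}$ therefore occurs in $U(\mathfrak l)\Delta^m$. Lemma 7.2 gives $\gamma\in\Gamma$, so the formula is satisfiable.

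Finally, the weak order is in NP. A strict relation strictly lowers the shape in dominance order [Ta, §3.2]. So a relation is certified by at most $N^2$ covers in the right weak order, joined by equalities of insertion tableaux. This proves Theorem A.

For Corollary C, start from an unsatisfiable formula. Since $2\gamma\in\Gamma$, Proposition 8.3 with padding parameter $2L$ gives $\omega(2m)\Rightarrow\omega(2m')$. These words standardize to $u^{(2)}$ and $w^{(2)}$. ∎

This paper does not decide whether $\le_{\rm KL}$ implies $\le_{\rm geo}$, or whether either order is in NP.
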